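# The discretization bias of the Brownian supremum, by reflection with a random margin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisewski, Crommelin and Mandjes constructed threshold-dependent grids of $n$ points on which the probability that Brownian motion crosses a level $b$ has relative bias $O(n^{-1/4})$, uniformly in $b$. We give a self-contained one-page proof, with explicit constants and a better exponent. It is the usual reflection argument, with the level raised by an independent half-normal variable that absorbs the overshoot. Two short supplements prove the rate $n^{-1/2}$ conjectured by those authors and show that no deterministic grid has a better rate.

## 1. Introduction

Let $B$ be a standard Brownian motion. Let $Z$ be a standard normal variable, with density $\varphi$, distribution function $\Phi$ and tail $\Psi=1-\Phi$. A *grid* is a deterministic set $T=\{t_1,\dots,t_n\}$ with $0=t_0<t_1<\dots<t_n=1$. For $b\ge0$ put
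$$
w(b)=\mathbb P\Big(\sup_{t\le1}B_t>b\Big),\qquad
w_T(b)=\mathbb P\Big(\max_{t\in T}B_t>b\Big),\qquad
\beta_T(b)=1-\frac{w_T(b)}{w(b)} .
$$
The quantity $\beta_T(b)$ is the *relative bias*. We consider the uniform grid $U_n=\{1/n,2/n,\dots,1\}$ and, for $b>0$, the quantile grid
$$
Q_n(b)=\left\{\left(\frac{b}{\Phi^{-1}\big(\tfrac kn\,\Phi(-b)\big)}\right)^{2}:\ 1\le k\le n\right\}.
$$

### Known results

The main theorem of Bisewski, Crommelin and Mandjes is the following.

**Theorem A** ([2, Theorem 2]). *Fix $b_0>0$. Let $T_n(b)=U_n$ for $b\le b_0$ and $T_n(b)=Q_n(b)$ for $b>b_0$. There is a constant $C$, independent of $b$ and $n$, such that*
$$
\beta_{T_n(b)}(b)\le C\,n^{-1/4}\qquad\text{for all } b>0,\ n\ge1 .
$$

On numerical evidence they conjectured that the true order is $n^{-1/2}$ [2, Remark 1]. That order is known for the uniform grid. Exact asymptotics for fixed $b$ are due to Broadie, Glasserman and Kou [4], and were extended to a class of Lévy processes by Bisewski and Ivanovs [3]. The bound $\beta_{U_n}(b)=O((1+b)n^{-1/2})$ is [2, Theorem 1(a)]. For the quantile grid I know of no bound better than Theorem A, and of no proof other than the original.

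The original proof reduces the bias to probabilities that Brownian motion stays negative on an irregular grid. It compares these with probabilities on a regular grid, through an algorithm that translates, contracts and deletes grid points. It then applies the fluctuation theory of random walks. The range $b\le b_0$ needs a separate argument. Altogether it uses five lemmas, a preliminary theorem and two appendices.

### What is new

The main contribution is a short proof of the following statement.

**Theorem 1.** *For all $b>0$ and $n\ge1$,*
$$
\beta_{U_n}(b)\le(1+b)\,n^{-1/2}
\qquad\text{and}\qquad
\beta_{Q_n(b)}(b)\le(4+2/b)\,n^{-1/3}.
$$
*In particular, Theorem A holds for every $b_0>0$, with $C=\max\{1+b_0,\ 4+2/b_0\}$.*

Section 2 contains the entire proof. Both grids are handled by one inequality. The only facts used about Brownian motion are its independent Gaussian increments and the reflection principle. There are no persistence estimates, grid transformations or Riemann sums.

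The next two results are supplements and are not needed for Theorem A.

**Theorem 2.** *For all $b>0$ and $n\ge1$,*
$$
\beta_{Q_n(b)}(b)\le3(1+1/b)\,n^{-1/2}.
$$
*Hence Theorem A holds with $n^{-1/2}$ in place of $n^{-1/4}$.*

**Theorem 3.** *For all $b>0$ and every grid $T$ with $n$ points,*
$$
\beta_T(b)\ge\frac{2}{3\pi}\min\{1,b/3\}\,n^{-1/2}.
$$

Together they confirm the conjectured rate. They also show that for $b>b_0$ the quantile grid is optimal among all $n$-point grids, up to a factor depending only on $b_0$.

### Sources of the ideas

The lemma of Section 2 is modelled on the classical converse to Lévy's inequality; see Doob [7, Ch. III, §2]. That argument raises the level by a fixed margin and pays a union bound for the event that some step is too large. We use a random margin, which cancels the overshoot by symmetry and makes the union bound unnecessary.

Shifting the level by a multiple of the square root of the step size is also the idea of the continuity correction [4]. Reflection in the presence of an overshoot is used for conditioned random walks in [6]. The special case $b=m=0$ of our lemma is known up to the constant, from Arak [1, Lemma 1.7]; see [5, Remark 9]. None of these results is used below.

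## 2. Proof of Theorem 1

By the reflection principle, $\mathbb P(\sup_{s\le t}B_s>b)=2\Psi(b/\sqrt t)$ for $t>0$ and $b\ge0$. Thus $w(b)=2\Psi(b)$. Define
$$
G(t)=\frac{\mathbb P(\sup_{s\le t}B_s>b)}{w(b)},
\qquad\text{so that}\qquad
G(0)=0,\quad G(t)=\frac{\Psi(b/\sqrt t)}{\Psi(b)}\quad(0<t\le1).
$$
The points of $Q_n(b)$ are the solutions of $G(t_k)=k/n$.

We need one elementary property of the normal law.

> **(O)** If $X$ is normal with mean $-a\le0$ and variance $v\in(0,h]$, then $X$ conditioned on $X>0$ is stochastically dominated by $\sqrt h\,|Z|$.

Indeed, the ratio of the first density to the second on $(0,\infty)$ is a constant times $\exp\big(-\frac{ax}{v}-\frac{x^2}{2}(\frac1v-\frac1h)\big)$, which is nonincreasing.

Let $\lambda(x)=\varphi(x)/\Psi(x)=\mathbb E[Z\mid Z>x]$. Applying (O) to $Z-x$ and using $\mathbb E|Z|\le1$ gives the familiar bounds
$$
x\le\lambda(x)\le x+1\qquad(x\ge0).\tag{1}
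$$

**Lemma.** *Let $b\ge0$, $h>0$ and $m\in\{0,\dots,n\}$. If the grid $T$ satisfies $t_k-t_{k-1}\le h$ for all $k>m$, then*
$$
\beta_T(b)\le G(t_m)+\lambda(b)\sqrt h .
$$

*Proof.* Let $Y,Y'$ be independent copies of $\sqrt h\,|Z|$, independent of $B$. Let $\sigma$ be the first index $k$ with $B_{t_k}>b$, and let $\sigma=\infty$ if there is none. Thus $w_T(b)=\mathbb P(\sigma\le n)$.

Fix $k$ with $m<k\le n$, and write
$$
B_1-b=R+D,\qquad R=B_{t_k}-b,\qquad D=B_1-B_{t_k}.
$$
On $\{\sigma\ge k\}$, given $B_{t_0},\dots,B_{t_{k-1}}$, the variable $R$ is normal with mean $B_{t_{k-1}}-b\le0$ and variance at most $h$. Moreover, $\sigma=k$ exactly when $R>0$. So by (O), given $\sigma=k$, the overshoot $R$ is stochastically dominated by $Y'$. Since $(D,Y)$ is independent of $(B_{t_0},\dots,B_{t_k})$,
$$
\mathbb P(B_1>b+Y\mid\sigma=k)\le\mathbb P(Y'-Y+D>0)=\tfrac12 ,
$$
the last equality by symmetry.

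The event $B_1>b+Y$ forces $\sigma\le n$. Summing over the values of $\sigma$ therefore gives
$$
2\,\mathbb P(B_1>b+Y)\le2\,\mathbb P(\sigma\le m)+\mathbb P(m<\sigma\le n)=\mathbb P(\sigma\le m)+w_T(b).
$$
On the other hand, the density of $B_1$ is at most $\varphi(b)$ on $[b,\infty)$, so
$$
2\,\mathbb P(B_1>b+Y)\ge2\Psi(b)-2\varphi(b)\,\mathbb EY\ge w(b)\big(1-\lambda(b)\sqrt h\big).
$$
Combine the two displays, use $\mathbb P(\sigma\le m)\le G(t_m)\,w(b)$, and divide by $w(b)$. ∎

**The uniform grid.** Take $m=0$ and $h=1/n$. The lemma and (1) give $\beta_{U_n}(b)\le(1+b)n^{-1/2}$.

**The quantile grid.** For $b>0$ and $0<t\le1$, differentiation and (1) give
$$
G'(t)=\frac{b}{2t^{3/2}}\,\lambda\Big(\frac b{\sqrt t}\Big)\,G(t)\ \ge\ \frac{b^2}{2}\,G(t).\tag{2}
$$
Let $1\le m<k\le n$. On $[t_{k-1},t_k]$ the function $G$ increases by $1/n$, and $G'\ge b^2m/(2n)$ there by (2). Hence $t_k-t_{k-1}\le2/(b^2m)$. The lemma and (1) give
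$$
\beta_{Q_n(b)}(b)\le\frac mn+\Big(1+\frac1b\Big)\sqrt{\frac2m}.
$$
Take $m=\lceil n^{2/3}\rceil$. Then $m\le n$ and $n^{2/3}\le m\le2n^{2/3}$, so the right side is at most $(4+2/b)n^{-1/3}$.

This proves Theorem 1, and with it Theorem A. ∎

## 3. The sharp rate: proof of Theorem 2

Section 2 discarded all crossings before time $t_m$. To avoid this loss we restart the motion at its first passage time, as is done in [2], and apply the lemma at level zero.

Fix $b>0$ and let $\tau=\inf\{t\ge0:B_t>b\}$. Write $\mathbb E^*$ for expectation conditional on $\{\tau<1\}=\{\sup_{t\le1}B_t>b\}$. Under this conditioning $\tau$ has the continuous distribution function $G$, so $G(\tau)$ is uniform on $(0,1)$.

We have $B\le b$ on $[0,\tau]$ and $B_\tau=b$. So for any grid $T$, the strong Markov property gives
$$
\beta_T(b)=\mathbb E^*p(\tau),\qquad
p(s)=\mathbb P\big(B_{t-s}\le0\text{ for all }t\in T\cap(s,1]\big).\tag{3}
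$$

Now let $T=Q_n(b)$ and $0<s<1$. The points of $T$ cut $[s,1]$ into intervals. On each of them $G$ increases by at most $1/n$, and $G'\ge b^2G(s)/2$ by (2). Each interval therefore has length at most $2/(b^2nG(s))$.

By Brownian scaling and $w(0)=1$, we have $p(s)=\beta_{T'}(0)$, where
$$
T'=\Big\{\frac{t-s}{1-s}:\ t\in T\cap(s,1]\Big\}.
$$
All steps of $T'$ are at most $2/\big(b^2nG(s)(1-s)\big)$. The lemma at level $0$, with $m=0$ and $\lambda(0)=\sqrt{2/\pi}$, yields
$$
p(s)\le\frac{2}{b\sqrt{\pi n}}\,f(s)\,g(s),\qquad f(s)=G(s)^{-1/2},\quad g(s)=(1-s)^{-1/2}.\tag{4}
$$

The function $f$ is decreasing and $g$ is increasing, so
$$
f(s)g(s)+f(s')g(s')\le f(s)g(s')+f(s')g(s)\qquad(0<s,s'<1).
$$
Integrating against $dG(s)\,dG(s')$ gives Chebyshev's inequality
$$
\mathbb E^*[f(\tau)g(\tau)]\le\mathbb E^*f(\tau)\;\mathbb E^*g(\tau).\tag{5}
$$

Both factors are explicit. First, $\mathbb E^*f(\tau)=\int_0^1u^{-1/2}\,du=2$. Second, $b/\sqrt\tau$ has conditional density $\varphi(z)/\Psi(b)$ on $(b,\infty)$. The substitution $u=\sqrt{z^2-b^2}$ gives
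$$
\mathbb E^*g(\tau)=\frac1{\Psi(b)}\int_b^\infty\frac{z\,\varphi(z)}{\sqrt{z^2-b^2}}\,dz
=\lambda(b)\int_0^\infty e^{-u^2/2}\,du=\lambda(b)\sqrt{\frac\pi2}.
$$
By (3), (4), (5) and (1),
$$
\beta_{Q_n(b)}(b)\le2\sqrt2\,\frac{\lambda(b)}{b}\,n^{-1/2}\le3\Big(1+\frac1b\Big)n^{-1/2}.\qquad∎
$$

## 4. No grid does better: proof of Theorem 3

We use Lévy's arcsine law (see [8]): for $0<x\le y$, the probability that $B$ has no zero in $[x,y]$ is $\frac2\pi\arcsin\sqrt{x/y}$.

Let $T$ be any grid with $n$ points. For $0<s<1$ let $r=r(s)$ be the first grid point strictly after $s$. By the arcsine law and symmetry, the function $p$ in (3) satisfies
$$
p(s)\ge\mathbb P\big(B<0\text{ on }[r-s,1-s]\big)
=\frac1\pi\arcsin\sqrt{\frac{r-s}{1-s}}\ \ge\ \frac1\pi\sqrt{\frac{r-s}{1-s}}.\tag{6}
$$

Put $c=\min\{1,b/3\}$. We claim that
$$
\frac{r-s}{1-s}\ge c^2\big(G(r)-G(s)\big).\tag{7}
$$
The derivative $G'(t)$ is a constant multiple of $t^{-3/2}e^{-b^2/(2t)}$, which increases up to $t=b^2/3$ and decreases afterwards. There are two cases.

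- If $b\ge\sqrt3$, then $G$ is convex on $[0,1]$. Hence
$$
\frac{G(r)-G(s)}{r-s}\le\frac{1-G(s)}{1-s}\le\frac1{1-s},
$$
which gives (7).

- If $b<\sqrt3$, then by (2) and (1),
$$
G'\le G'(b^2/3)\le\frac{3\sqrt3\,(1+\sqrt3)}{2b^2}<\frac9{b^2}=\frac1{c^2}.
$$
Hence $r-s\ge c^2(G(r)-G(s))$, which again gives (7).

Let $q_k=G(t_k)-G(t_{k-1})$, so that $\sum_kq_k=1$. By (3), (6), (7) and the uniformity of $G(\tau)$,
$$
\beta_T(b)\ge\frac c\pi\sum_{k=1}^n\int_0^{q_k}\sqrt u\,du
=\frac{2c}{3\pi}\sum_{k=1}^nq_k^{3/2}\ \ge\ \frac{2c}{3\pi}\,n^{-1/2}.
$$
The last step is Jensen's inequality. ∎
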